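\documentclass[pra,a4paper,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\head}[1]{\medskip\noindent\textsf{#1. --- }}

\begin{document}

\title{Exact diffusive modes and preparation time of two-band fermions under number-conserving dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Number-conserving dissipation can be designed to have a band insulator as its dark state. Lyublinskaya and Burmistrov found diffusive modes in such a two-band model within the ladder approximation, and later perturbative work found that pair creation destabilizes the dark state. We derive rigorous results for this model on a lattice. A quasi-local Hamiltonian term cancels pair creation identically, with the jump operators unchanged. The ladder then becomes exact, and its diffusion tensor is bounded below by the Chern number. For balanced form factors, which are available also for Chern bands, we prove that every half-filled state reaches the dark state within a time of order $\tau\ln^2\!L/\gamma$. Here $\gamma$ is the dissipation rate and $\tau\sim L^2$, $L^2\ln L$, $L^d$ in dimensions $d=1$, $2$, $\geq3$. The bound is sharp up to the factor $\ln^2\!L$ when particles and holes have no relative drift. The upper bound also holds without the added term, for narrow bands whose splitting exceeds a constant times $\gamma(\tau\ln L)^{1/2}$.
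\end{abstract}

\maketitle

\noindent Engineered dissipation can make a chosen many-body state stationary. Whether it prepares that state depends on how fast the excitations are removed. If the particle number is conserved, excitations above a band insulator disappear only in particle-hole pairs, so they must first find each other.

The standard model of this problem was introduced in Ref.~\cite{Tonielli} and studied beyond mean field in Ref.~\cite{Nosov}. Lyublinskaya and Burmistrov \cite{LB} generalized it, summed the ladder diagrams, and obtained a diffusion pole in each band. At the next order an excitation can create a particle-hole pair. This impact ionization was predicted to make the dark state unstable at weak dissipation \cite{Nosov,LNB1}, even when fluctuations are included, and to give an exponentially long-lived active state in large systems \cite{LNB2}. For a dimerized chain without a Hamiltonian, in contrast, Ref.~\cite{Pokart} proved that the finite system has a unique steady state and found numerically a relaxation time $\sim L^2$. To our knowledge, no bound on the many-body preparation time has been proved for these models.

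In this Letter we prove such bounds. We first identify a Hamiltonian term that removes impact ionization, and bound the ionization rate when this term is absent, cf. Eq.~\eqref{eq:Lyap}. We then show that the ladder of Ref.~\cite{LB} is exact with this term and has a volume-independent error without it, cf. Eqs.~\eqref{eq:D} and \eqref{eq:err}. The main result is that diffusion sets the preparation time for arbitrary half-filled initial states, at any density of excitations, cf. Eqs.~\eqref{eq:upper} and \eqref{eq:main}. The proof needs neither a closed hierarchy of correlation functions nor a Wannier basis, so it applies to Chern insulators.

\head{Model}
Consider fermions $\psi_\alpha(x)$, $\alpha=1,2$, on a $d$-dimensional torus of $V=L^d$ cells, and write $\int_k=V^{-1}\sum_k$. The Hamiltonian $H_0$ has the Bloch matrix $\xi_k[2P(k)-1]$, where $P=u_ku_k^\dag$ projects on the upper band. The master equation is
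\begin{equation}
\dot\rho=\mathcal L\rho=-i[H,\rho]+\gamma\sum_j\bigl(2L_j\rho L_j^\dag-\{L_j^\dag L_j,\rho\}\bigr).
\label{eq:ME}
\end{equation}
The jump operators are
\begin{equation}
\psi_\alpha^\dag(x)\,l_{\mathsf u\beta}(x),\qquad
\psi_\alpha(x)\,l^\dag_{\mathsf d\beta}(x),
\end{equation}
each multiplied by $(\gamma_\alpha/\gamma)^{1/2}$. The rates $0<\gamma_\alpha\le\gamma$ may differ between the bands $\mathsf u$ and $\mathsf d$. The operator $l_{\mathsf u\beta}(x)$ annihilates an upper-band orbital $\chi_{x\beta}$ at the cell $x$, with Bloch vector $\chi_\beta(k)=v^*_\beta(k)u_k$. The operator $l_{\mathsf d\beta}$ is defined likewise in the lower band. We take $\xi$, $P$ and $\chi_\beta$ periodic, real-analytic and independent of $L$, with $|v_k|^2\equiv\sum_\beta|v_\beta(k)|^2>0$.

A single value of $\beta$ gives the model of Ref.~\cite{LB}. We allow finitely many, because in a lattice Chern band every continuous $\chi_\beta(k)$ has a zero. Overcomplete orbitals were used for the same reason in Ref.~\cite{Jian}.

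Introduce the annihilation operators of particles, $a_{x\alpha}=(P\psi)_\alpha(x)$, and of holes, $b_{x\alpha}=[(1-P)\psi]_\alpha(x)^\dag$. Their common vacuum is the dark state $|D\rangle$. Let $N_a=\sum a^\dag a$, $N_b=\sum b^\dag b$ and $N=(N_a+N_b)/2$. At half filling $N_a=N_b=N$. Up to a constant,
\begin{equation}
H_0=\Delta N+H_1 .
\end{equation}
Here $\Delta$ is the Brillouin-zone average of $2\xi_k$, and $H_1$ is intraband hopping of total amplitude $w=\sum_{r\ne0}|\xi(r)|$.

Since $\psi^\dag=a^\dag+b$, each jump operator splits as $L_j=A_j+B_j$. Omitting the rate factors,
\begin{equation}
\begin{aligned}
\mathsf u:&\quad A_j=a^\dag_{x\alpha}l_{\mathsf u\beta}(x),&
B_j&=b_{x\alpha}l_{\mathsf u\beta}(x),\\
\mathsf d:&\quad A_j=b^\dag_{x\alpha}l^\dag_{\mathsf d\beta}(x),&
B_j&=a_{x\alpha}l^\dag_{\mathsf d\beta}(x).
\end{aligned}
\end{equation}
Thus $A_j$ scatters an excitation and $B_j$ annihilates a pair. Define
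\begin{equation}
K=\sum_jB_j^\dag B_j,\quad T=\sum_jA_j^\dag B_j,\quad
H_c=i\gamma(T^\dag-T).
\end{equation}
We study two protocols: the \emph{bare} one, $H=H_0$, and the \emph{compensated} one, $H=H_0+H_c$. The term $H_c$ is quartic, conserves the particle number, and decays exponentially in space. It has finite range if $P$ and $\chi$ do. Cancelling one direction of a dissipative coupling by a Hamiltonian is the idea behind cascaded and nonreciprocal systems \cite{Cascade}.

Throughout, $L$ is sufficiently large. The positive constants $c$ and $C$ may change from line to line. Unless stated otherwise, they depend only on $d$, $P$, $\chi$ and the ratios $\gamma_\alpha/\gamma$.

\head{Pair creation}
In the Heisenberg picture $\mathcal L^\dag X=i[H,X]+\gamma\mathcal RX$, where
\begin{equation}
\mathcal RX=\sum_j\bigl(L_j^\dag[X,L_j]+[L_j^\dag,X]L_j\bigr).
\end{equation}
From $[N,A_j]=0$ and $[N,B_j]=-B_j$ we get
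\begin{equation}
\mathcal RN=-2K-T-T^\dag,\quad i[H_c,N]=\gamma(T+T^\dag).
\end{equation}
The compensated protocol therefore obeys the operator identity $\mathcal L^\dag N=-2\gamma K\le0$. Its no-jump Hamiltonian,
\begin{equation}
H-i\gamma\sum_jL_j^\dag L_j=H_0-i\gamma\Bigl(\sum_jA_j^\dag A_j+K+2T\Bigr),
\end{equation}
cannot raise $N$, and neither can the jumps. Split $\rho$ into blocks $(n,n')$ by the values of $N$ on its left and right. Then $\mathcal L$ is triangular, as in models of pure loss \cite{Torres}, and its diagonal part is
\begin{align}
\mathcal L_0X={}&-i[H_0,X]-\gamma\{K,X\}\notag\\
&+\gamma\sum_j\bigl(2A_jXA_j^\dag-\{A_j^\dag A_j,X\}\bigr).
\label{eq:L0}
\end{align}

For the bare protocol we construct a dressed version of $N$. Write $\mathcal R=\mathcal R_0+\mathcal R_++\mathcal R_-$, where $\mathcal R_+$ collects the terms with $B_j^\dag$ and $A_j$, and $\mathcal R_-$ those with $A_j^\dag$ and $B_j$. In particular,
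\begin{equation}
\mathcal R_+X=2\sum_jB_j^\dag[X,A_j]+[T^\dag,X].
\label{eq:Rplus}
\end{equation}

Call an operator \emph{regular of size $s$} if it is the sum of all translates of a linear combination of even monomials in $a,a^\dag,b,b^\dag$ with three properties. The degrees are bounded, the moduli of the coefficients sum to at most $s$, and each monomial begins with a creation operator and ends with an annihilation operator. The fields have norm at most one, so the Cauchy--Schwarz inequality gives
\begin{equation}
|\langle\Psi|X|\Psi'\rangle|\le2s\,\|N^{1/2}\Psi\|\,\|N^{1/2}\Psi'\| .
\label{eq:reg}
\end{equation}

The operators $\sum_jA_j^\dag A_j$, $K$ and $T$ are regular of size $C$. If $X$ and $X'$ are regular of sizes $s$ and $s'$, then $\mathcal R_{0,\pm}X$, $[X,X']$ and $\sum_j[X,A_j]^\dag[X,A_j]$ are regular of sizes $Cs$, $Css'$ and $Cs^2$. To see this, expand the commutators by the Leibniz rule. The sums converge uniformly in $L$, because the kernels of $P$ and $\chi$ decay exponentially. The ends of the monomials keep their type. Indeed, $A_j$ and $B_j$ end with an annihilation operator, and their commutator with an annihilation operator is again one, or zero. In $[X,X']$, a contracted end of one monomial is replaced by the same end of the other.

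On monomials of degree at most six, commutation with $H_1$ multiplies the size by at most $6w$. Let $\Delta\ge12w$, and let $X$ be regular of size $s$ and degree at most six, and lower $N$ by one or by two. A Neumann series then solves $i[H_0,X']=X$ with $X'$ of the same type and of size $2s/\Delta$. We can thus define $Y$ and $Z$ by
\begin{equation}
i[H_0,Y]=\gamma T,\qquad
i[H_0,Z]=-\gamma(\mathcal R_0+\mathcal R_-)Y .
\end{equation}
Their sizes are $C\gamma/\Delta$ and $C\gamma^2/\Delta^2$. Set
\begin{equation}
\tilde N=N+Y+Y^\dag+Z',\quad Z'=Z+Z^\dag-[Y^\dag,Y].
\end{equation}
The Leibniz rule gives $i[H_0,[Y^\dag,Y]]=\gamma[T^\dag,Y]+\text{h.c.}$ This cancels the contribution of the last term of Eq.~\eqref{eq:Rplus}, and we are left with
\begin{equation}
\mathcal L^\dag\tilde N=-2\gamma K+2\gamma\sum_j\bigl(B_j^\dag[Y,A_j]+\text{h.c.}\bigr)+\gamma\mathcal RZ' .
\end{equation}
The middle term is at most $\gamma K+4\gamma\sum_j[Y,A_j]^\dag[Y,A_j]$. Applying Eq.~\eqref{eq:reg}, we find for $\Delta\ge\max(12w,C\gamma)$
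\begin{equation}
N/2\le\tilde N\le2N,\qquad
\mathcal L^\dag\tilde N\le-\gamma K+\eta\gamma N,
\label{eq:Lyap}
\end{equation}
with $\eta=C\gamma^2/\Delta^2$. For the compensated protocol the same inequalities hold with $\tilde N=N$ and $\eta=0$, for any $\Delta$ and $w$.

Hence $\langle N\rangle_t\le4e^{2\eta\gamma t}\langle N\rangle_0$ for every state and volume. \emph{The ionization rate is at most $C\gamma^3/\Delta^2$ in the bare protocol and vanishes in the compensated one, for arbitrary form factors.}

\head{Exact diffuson}
In the compensated protocol the sector $N_a=1$, $N_b=0$ is invariant and evolves with $\mathcal L_0$. Holes are treated by exchanging $a$ and $b$. Define
\begin{equation}
\bar\gamma=\int_ku_k^\dag\hat\gamma u_k,\quad
m_Q(k)=\sum_\beta v^*_\beta(k{+}Q)v_\beta(k),
\end{equation}
where $\hat\gamma={\rm diag}(\gamma_1,\gamma_2)$. The matrix elements $\theta(k)=\langle k{+}Q|\rho|k\rangle$ obey
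\begin{align}
\dot\theta={}&-\bigl[i(\xi_{k+Q}-\xi_k)+\bar\gamma(|v_{k+Q}|^2+|v_k|^2)\bigr]\theta\notag\\
&+2u^\dag_{k+Q}\hat\gamma u_k\int_pm_Q^*(p)\,\theta(p).
\label{eq:one}
\end{align}
The last term has rank one. The resolvent therefore has the denominator $1-f(Q,\Omega)$, where
\begin{gather}
f=\int_0^\infty\!dt\,e^{i\Omega t}\int_k\Phi^\dag(k,t)\,\Phi(k{+}Q,t),\notag\\
\Phi_{\alpha\beta}(k,t)=\sqrt{2\gamma_\alpha}\,\chi^*_{\beta,\alpha}(k)\,
e^{-(i\xi_k+\bar\gamma|v_k|^2)t}.
\end{gather}
For a single $\beta$, the time integral gives precisely the ladder function of Ref.~\cite{LB}. Here its roots $f=1$ give exact eigenvalues $-i\Omega$ of $\mathcal L$.

Now let $L\to\infty$. By Parseval's identity, $f$ is the average of $e^{i\Omega t-iQ\cdot r}$ over the probability density $|\Phi(r,t)|^2$, which has exponential tails. This is the characteristic function of one step of a continuous-time random walk \cite{MW}. Its mean duration and drift velocity are
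\begin{equation}
\bar t=\int_k\frac{u_k^\dag\hat\gamma u_k}{2\bar\gamma^2|v_k|^2},\qquad
\nu_j=\frac1{\bar t}\int_0^\infty\!dt\int_k\Phi^\dag i\partial_j\Phi ,
\end{equation}
with $\partial_j=\partial/\partial k_j$. Expanding $f=1$ to second order gives $\Omega=\nu\cdot Q-iD_{jl}Q_jQ_l+O(Q^3)$, where
\begin{equation}
D_{jl}=\frac{\re}{2\bar t}\int_0^\infty\!\!dt\!\int_k
[(i\partial_j{-}\nu_jt)\Phi]^\dag(i\partial_l{-}\nu_lt)\Phi .
\label{eq:D}
\end{equation}
This formula needs none of the three simplifying assumptions under which $D_{jl}$ was given in Ref.~\cite{LB}.

It also yields a topological bound. In the index $\alpha$, the vector $\Phi$ is parallel to $z_k=\hat\gamma^{1/2}u_k^*$. Keep in Eq.~\eqref{eq:D} only the components orthogonal to $z_k$, and use $\int dt\,|\Phi|^2\ge\gamma_{\min}/\bar\gamma$. We get the matrix inequality $D\ge(\gamma_{\min}/2\bar\gamma\bar t)\int_kg^z$, where $g^z$ is the quantum metric of the line spanned by $z_k$. In $d=2$ this line bundle has, up to sign, the Chern number ${\rm Ch}$ of the band. Pointwise, $\sqrt{\det g^z}$ is at least half the modulus of the Berry curvature \cite{Roy}. Concavity of $\sqrt{\det}$ on positive $2\times2$ matrices then gives
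\begin{equation}
\sqrt{\det D}\ge\frac{\gamma_{\min}}{\bar\gamma}\,\frac{|{\rm Ch}|}{8\pi\bar t}.
\label{eq:Chern}
\end{equation}
Related quantum-metric results are known for transport in disordered flat bands \cite{Flat}.

We next compare with the bare protocol, for $\Delta\ge12w$. Take an initial state with definite $N_a,N_b\le1$. Let $\rho_s(t)$ be its evolution with $\mathcal R_\pm$ dropped, that is, with $A_j$ and $B_j$ as separate jumps. This state commutes with $N$, and its highest block evolves with $\mathcal L_0$.

Let $\mathcal C\rho_s$ denote the dropped terms, and solve $i[H_0,\rho_1]=\mathcal C\rho_s$. On the blocks involved, $|n-n'|=1$ and $[H_1,\cdot]$ has norm at most $6w$. By Eq.~\eqref{eq:reg}, all dissipative terms have norm at most $C\gamma$ there. Hence, in the trace norm, $\|\rho_1\|_1\le C\gamma/\Delta$ and $\|\dot\rho_1\|_1\le C\gamma(\gamma+w)/\Delta$. The sum $\rho_s+\rho_1$ solves Eq.~\eqref{eq:ME} up to the remainder $\dot\rho_1-\gamma\mathcal R^\dag\rho_1$. Since $e^{t\mathcal L}$ is a contraction,
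\begin{equation}
\|\rho(t)-\rho_s(t)\|_1\le C\frac{\gamma}{\Delta}\,[1+(\gamma+w)t].
\label{eq:err}
\end{equation}
\emph{The ladder thus describes a single excitation exactly in the compensated protocol, and with the error \eqref{eq:err} in the bare one.}

\head{Recombination inequality}
From now on we work at half filling and make two assumptions.

(B) The jumps are \emph{balanced}: $\gamma_\alpha=\gamma$ and $|v_k|=1$ in both bands.

(C) The band is \emph{connected}: the vectors $r$ for which the real-space kernel $P(r)$ is nonzero generate $\mathbb Z^d$.

Let $\varphi_{x\alpha}=P|x\alpha\rangle$, and let $a(\varphi)$ annihilate the orbital $\varphi$. The $\mathsf u$-type scattering operators are $a^\dag(\varphi_{x\alpha})a(\chi_{x\beta})$. Under (B), both families of orbitals resolve $P$, and $\sum_\alpha\|\varphi_{x\alpha}\|^2=\sum_\beta\|\chi_{x\beta}\|^2=1$. The same holds for holes. Therefore
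\begin{equation}
\sum_j[A_j^\dag,A_j]=0 .
\label{eq:unital}
\end{equation}
Denoting the Hilbert--Schmidt norm by $\|\cdot\|$, it follows that
\begin{equation}
\mathcal E(X)\equiv\sum_j\|[A_j,X]\|^2=\sum_j\|[A_j^\dag,X]\|^2 .
\end{equation}

The relevant scale is set by the lattice Green's function $G(r)=V^{-1}\sum_{Q\ne0}e^{iQ\cdot r}/\epsilon_Q$, with $\epsilon_Q=\sum_j(2-2\cos Q_j)$:
\begin{equation}
\tau=VG(0)\asymp
\begin{cases}L^2,&d=1,\\ L^2\ln L,&d=2,\\ L^d,&d\ge3.\end{cases}
\end{equation}
It is the classical time for two random walkers to meet \cite{MW}. We claim that there is $c_0>0$ such that every operator $X$ on the half-filled sector obeys
\begin{equation}
\mathcal E(X)+\Tr X^\dag KX\ge\frac{c_0}{\tau}\Tr X^\dag NX .
\label{eq:key}
\end{equation}
The proof has three steps. The first is a fermionic analogue of the moving-particle estimates used for classical lattice gases \cite{GPV}.

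\emph{Step 1.} Fix any operator $\tilde X$ on Fock space. Put $\omega(O)=\Tr\tilde X^\dag O\tilde X$ and $F(\varphi)=\|a(\varphi)\tilde X\|$. In this step we normalize all nonzero orbitals to one, which changes only constants. For $A=a^\dag(\varphi)a(\chi)$ let $\delta=\|[A,\tilde X]\|+\|[A^\dag,\tilde X]\|$. Cyclicity of the trace gives
\begin{equation}
\omega([A,O])=\langle[A^\dag,\tilde X],O\tilde X\rangle-\langle O^\dag\tilde X,[A,\tilde X]\rangle .
\end{equation}
Choose $O=a^\dag(\chi)a(\varphi')$ with a unit vector $\varphi'$. Then
\begin{multline}
\bigl|\omega\bigl(a^\dag(\varphi)a(\varphi')\bigr)-\langle\varphi'|\varphi\rangle F(\chi)^2\bigr|\\
\le\delta\,[F(\varphi')+F(\chi)].
\label{eq:move}
\end{multline}
For $\varphi'=\varphi$ this yields $|F(\varphi)-F(\chi)|\le\delta$.

Now take a second operator $A'=a^\dag(\varphi')a(\chi')$, with its own $\delta'$ and with $\sigma=|\langle\varphi'|\varphi\rangle|>0$. Compare Eq.~\eqref{eq:move} with the complex conjugate of the same inequality for $A'$. The terms containing $\omega$ coincide. Writing $F=F(\chi)$ and $F'=F(\chi')$, we obtain
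\begin{equation}
\sigma|F^2-F'^2|\le(\delta+\delta')(F+F')+2\delta\delta' .
\end{equation}
If $F+F'\ge\delta+\delta'$, divide by $F+F'$. Otherwise use $|F-F'|\le F+F'$. In both cases $|F-F'|\le2(\delta+\delta')/\sigma$.

The function $F(x)=(\sum_\beta\|l_{\mathsf u\beta}(x)\tilde X\|^2)^{1/2}$ is a weighted quadratic mean of the numbers $F(\chi_{x\beta})$, so it lies between their extremes. The overlaps of the orbitals $\varphi_{x\alpha}$ are the entries of $P(r)$. By (C), neighboring cells are joined by a chain of bounded length whose overlaps are bounded below. Summing along such chains gives
\begin{equation}
\|\nabla F\|^2\le C\sum_{j\in\mathsf u}\bigl(\|[A_j,\tilde X]\|^2+\|[A_j^\dag,\tilde X]\|^2\bigr),
\label{eq:grad}
\end{equation}
where $\|\nabla F\|^2$ is the sum of squared differences over bonds.

\emph{Step 2.} For any function on the torus, the Cauchy--Schwarz inequality in Fourier space gives $|F(x)-F(y)|^2\le4G(0)\|\nabla F\|^2$. Hence, for every $y$,
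\begin{equation}
\sum_xF(x)^2\le2VF(y)^2+8\tau\|\nabla F\|^2 .
\label{eq:cap}
\end{equation}

\emph{Step 3.} Apply Eqs.~\eqref{eq:grad} and \eqref{eq:cap} to $\tilde X=b_{y\alpha}N^{-1/2}X$, where $N^{-1/2}|D\rangle\equiv0$, and sum over $y$ and $\alpha$. Recall that $\sum b^\dag b=N$ at half filling. The left side of Eq.~\eqref{eq:cap} sums to $\Tr X^\dag NX$. The terms $F(y)^2$ sum to $\sum_{j\in\mathsf u}\|B_jN^{-1/2}X\|^2\le\Tr X^\dag KX$, because $[K,N]=0$. The $\mathsf u$-type $A_j$ commute with $b_{y\alpha}$ and $N$, so the gradient terms sum to at most $C\mathcal E(X)$. Since $V\le C\tau$, this proves Eq.~\eqref{eq:key}.

A first consequence concerns the spectrum. By Eq.~\eqref{eq:unital},
\begin{align}
\mathcal Q(X)&\equiv-\re\langle X,\mathcal L_0X\rangle\notag\\
&=\gamma\bigl[\mathcal E(X)+\Tr X^\dag KX+\Tr XKX^\dag\bigr].
\label{eq:Q}
\end{align}
Apply Eq.~\eqref{eq:key} to $X$ and to $X^\dag$. Every eigenvalue in the block $(n,n')$ then has real part at most $-c_0\gamma(n+n')/2\tau$. By triangularity, \emph{the compensated Liouvillian has a simple eigenvalue zero and a gap of at least $c_0\gamma/2\tau$.}

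\head{Preparation time}
A gap alone gives a poor time bound, because its prefactor can be exponential in $V$. We use instead the entropy $S=-\Tr\rho\ln\rho$. Bounding entropy production by a Dirichlet form of $\sqrt\rho$ is a standard device \cite{GPV,KT}. Here it must be adapted to a pure steady state and to the coherent sum $A_j+B_j$.

By continuity we may assume that $\rho(0)$ has full rank in the half-filled sector, and then so does $\rho(t)$. In its eigenbasis, with eigenvalues $p_i$, for any Hamiltonian,
\begin{equation}
\dot S=2\gamma\sum_j\sum_{i,i'}|(A_j+B_j)_{i'i}|^2\,p_i\ln(p_i/p_{i'}).
\label{eq:Sdot}
\end{equation}
For complex $\mathsf A,\mathsf B$ and positive $p,q,\mu$ we have
\begin{multline}
|\mathsf A+\mathsf B|^2\,p\ln\frac pq\ge
|\mathsf A|^2\Bigl[p-q+\tfrac12(\sqrt p-\sqrt q)^2\Bigr]\\
-|\mathsf B|^2\bigl[(8+\mu)p+e^{-\mu}q\bigr].
\label{eq:scalar}
\end{multline}

To prove this, scale to $p=1$ and $q=\zeta^2$. The case $\zeta=1$ is trivial. Otherwise put $\phi_1=-2\ln\zeta$ and $\phi_2=(1-\zeta)(3+\zeta)/2$, the latter being the first square bracket. Since $\phi_1\ge2(1-\zeta)$, we have $\phi_1-\phi_2\ge(1-\zeta)^2/2>0$. Minimization over $\mathsf A$ gives
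\begin{equation}
|\mathsf A+\mathsf B|^2\phi_1-|\mathsf A|^2\phi_2\ge-|\mathsf B|^2\frac{\phi_1\phi_2}{\phi_1-\phi_2}.
\end{equation}
For $\zeta<1$ the fraction decreases with $\phi_1$, so it is at most $2(3+\zeta)\le8$. For $\zeta>1$ it is at most $2(3+\zeta)\ln\zeta/(\zeta-1)\le8+\ln\zeta^2$. Finally, $\ln\zeta^2\le\mu+e^{-\mu}\zeta^2$. This establishes Eq.~\eqref{eq:scalar}.

Insert Eq.~\eqref{eq:scalar} into Eq.~\eqref{eq:Sdot}, with $\mu=5\ln V$. The terms $p-q$ cancel by Eq.~\eqref{eq:unital}. Using $\sum_jB_jB_j^\dag\le2V$, we obtain
\begin{equation}
\dot S\ge\gamma\mathcal E(\sqrt\rho)-2\gamma(8+\mu)\langle K\rangle-4\gamma V^{-4}.
\label{eq:Sbound}
\end{equation}

Now define
\begin{equation}
\mathcal F=\kappa\langle\tilde N\rangle-S,\qquad\kappa=2\mu+17 .
\end{equation}
The level $N=n$ has dimension at most $V^{2n}$. The Gibbs inequality $S\le\mu\langle N\rangle+\ln\Tr e^{-\mu N}$ thus gives $S\le\mu\langle N\rangle+2V^{-3}$, and
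\begin{equation}
8\langle N\rangle-2V^{-3}\le\mathcal F\le2\kappa\langle N\rangle .
\label{eq:Fbounds}
\end{equation}
Equations \eqref{eq:Lyap} and \eqref{eq:Sbound}, followed by Eq.~\eqref{eq:key} with $X=\sqrt\rho$, yield
\begin{align}
\dot{\mathcal F}/\gamma&\le-\mathcal E(\sqrt\rho)-\langle K\rangle+\kappa\eta\langle N\rangle+4V^{-4}\notag\\
&\le-(c_0/\tau-\kappa\eta)\langle N\rangle+4V^{-4}.
\end{align}
The inequality $\kappa\eta\le c_0/2\tau$ always holds for the compensated protocol. For the bare one it holds if
\begin{equation}
\Delta\ge\max\bigl(12w,\;C\gamma\sqrt{\tau\ln V}\bigr).
\label{eq:cond}
\end{equation}
In either case $\dot{\mathcal F}\le-c_0\gamma\mathcal F/4\kappa\tau+4\gamma V^{-4}$. Since $N\le V$,
\begin{equation}
\mathcal F(t)\le2\kappa Ve^{-c_0\gamma t/4\kappa\tau}+\frac{16\kappa\tau}{c_0V^4}.
\end{equation}
With $\tau\le CV^2$ and Eq.~\eqref{eq:Fbounds}, every initial state has $\langle N\rangle\le1/V$ at the time $t_1=C\tau\ln^2\!V/\gamma$.

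Let $E=1-|D\rangle\langle D|$, so that $E\le N$. The operator $e^{t_1\mathcal L^\dag}E$ lies between $0$ and $1/V$. It annihilates $|D\rangle$, because this state is stationary. Hence $e^{t_1\mathcal L^\dag}E\le E/V$, and in the same way $e^{t\mathcal L^\dag}E\le E$ for all $t\ge0$. Iteration gives
\begin{equation}
1-\langle D|\rho(t)|D\rangle\le V\exp\Bigl(-\frac{c\gamma t}{\tau\ln V}\Bigr).
\label{eq:upper}
\end{equation}
\emph{Under (B) and (C), Eq.~\eqref{eq:upper} holds for every half-filled initial state. For the compensated protocol no condition on $\Delta$ or $w$ is needed. For the bare protocol Eq.~\eqref{eq:cond} suffices.}

\head{Lower bound}
Assume in addition that particles and holes have the same drift velocity $\nu$. In this section the constants may also depend on the function $(\xi_k-\Delta/2)/\gamma$. We show that a single pair survives for a time of order $\tau/\gamma$.

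Let $\langle\theta,\theta'\rangle=\int_k\theta^*\theta'$ and $\varpi_Q=u_{k+Q}^\dag u_k$, with $Q\in(-\pi,\pi]^d$. Under (B), $|\varpi_Q|\le1$ and $|m_Q|\le1$, and the generator in Eq.~\eqref{eq:one} is
\begin{equation}
\mathcal L_Q\theta=-i(\xi_{k+Q}-\xi_k)\theta+2\gamma\bigl(\varpi_Q\langle m_Q,\theta\rangle-\theta\bigr).
\end{equation}
Split $\theta$ into parts parallel and orthogonal to $\varpi_Q$. The form $q(\theta)=-\re\langle\theta,\mathcal L_Q\theta\rangle$ satisfies
\begin{align}
q(\theta)&\ge2\gamma\bigl(\|\theta\|^2-\|\varpi_Q\|\|\theta_\parallel\|\|\theta\|\bigr)\notag\\
&\ge\gamma(1-\|\varpi_Q\|^2)\|\theta\|^2+\gamma\|\theta_\perp\|^2 .
\end{align}
By (C),
\begin{equation*}
1-\|\varpi_Q\|^2=\sum_r\tr[P(r)P(r)^\dag](1-\cos Q{\cdot}r)\ge cQ^2 .
\end{equation*}
Smoothness gives $|\varpi_Q|^2=1+O(Q^2)$ and
\begin{align}
\langle m_Q,\varpi_Q\rangle&=\int_k\sum_\beta\chi_\beta^\dag(k{+}Q)\chi_\beta(k)\notag\\
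&=1-i\nu\cdot Q/2\gamma+O(Q^2).
\end{align}
The finite-size correction to $\nu$ is exponentially small. It is absorbed in $O(Q^2)$, because nonzero momenta obey $|Q|\ge2\pi/L$. In particular, $\|m_Q-\varpi_Q\|=O(|Q|)$.

Put $\mathcal L_Q'=\mathcal L_Q+i\nu\cdot Q$. With $\int_k(\xi_{k+Q}-\xi_k)=0$, these estimates give $\|\mathcal L_Q'^\dag\varpi_Q\|\le C\gamma|Q|$ and $|\langle\varpi_Q,\mathcal L_Q'\varpi_Q\rangle|\le C\gamma Q^2$. Therefore
\begin{align}
|\langle\varpi_Q,\mathcal L_Q'\theta\rangle|&\le C\gamma\bigl(Q^2\|\theta\|+|Q|\|\theta_\perp\|\bigr)\notag\\
&\le C|Q|\sqrt{\gamma q(\theta)} .
\label{eq:sector}
\end{align}

On the $V^2$-dimensional space of one pair we use the test operator
\begin{equation}
W=\sum_{x,y}h(x-y)\,\Pi^a_x\otimes\Pi^b_y,\quad h(r)=1-\frac{G(r)}{G(0)} .
\end{equation}
Here $\Pi^a_x=\sum_\alpha|\varphi_{x\alpha}\rangle\langle\varphi_{x\alpha}|$, and $\Pi^b_y$ is its analogue for holes. We have $0\le W\le2$, $\Tr W=V^2$, $h(0)=0$ and $\|\nabla h\|^2=V/\tau$.

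The momentum components of $W$ are $V^{-1}\hat h(Q)\,\varpi^a_Q\otimes\varpi^b_{-Q}$, where $\hat h(Q)=\sum_rh(r)e^{-iQ\cdot r}$. The terms $i\nu\cdot Q$ cancel between the two factors. Apply Eq.~\eqref{eq:sector} to each factor and sum over $Q$ by the Cauchy--Schwarz inequality. The part of $\langle W,\mathcal L_0X\rangle$ that does not contain $K$ is then at most $C[\gamma V\|\nabla h\|^2\mathcal Q(X)]^{1/2}$ in modulus.

By Eq.~\eqref{eq:Q}, the part containing $K$ is at most $[2\gamma\mathcal Q(X)\sum_j\|WB_j^\dag|D\rangle\|^2]^{1/2}$. Now $W$ is multiplication by $h(x-y)$ projected onto the bands, and $|h(r)|\le\|\nabla h\|\sum_j|r_j|$. In each state $B_j^\dag|D\rangle$ the particle and the hole are exponentially localized at the same cell. Hence $\sum_j\|WB_j^\dag|D\rangle\|^2\le CV\|\nabla h\|^2$. Together,
\begin{equation}
|\langle W,\mathcal L_0X\rangle|\le CV\sqrt{\gamma\mathcal Q(X)/\tau}.
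\label{eq:W}
\end{equation}

Start the compensated protocol in the maximally mixed one-pair state. Its $(1,1)$ block $X(t)$ evolves with $\mathcal L_0$, so $\int_0^\infty\mathcal Q(X)\,dt\le\|X(0)\|^2/2=1/2V^2$. Integrating Eq.~\eqref{eq:W} over time gives
\begin{equation}
2\Tr X(t)\ge\Tr WX(t)\ge1-C\sqrt{\gamma t/\tau}.
\end{equation}
The pair thus survives with probability at least $1/4$ for $\gamma t\le c\tau$. In the bare protocol with $\Delta\ge C(\gamma+w)\tau$, Eq.~\eqref{eq:err} changes this probability by less than $1/16$.

Let $t_*$ be the first time at which every half-filled initial state has fidelity at least $7/8$ with $|D\rangle$. \emph{Under (B), (C) and equal drifts,}
\begin{equation}
c\,\tau\le\gamma t_*\le C\,\tau\ln^2\!V .
\label{eq:main}
\end{equation}
\emph{This holds for the compensated protocol at any $\Delta$, and for the bare protocol at $\Delta\ge C(\gamma+w)\tau$.}

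If $\xi_k$ is constant and $m_Q=\varpi_Q$ in both bands, then $\mathcal L_0$ is self-adjoint on the $(1,1)$ block. Equation \eqref{eq:W} with $X=W$ gives $\mathcal Q(W)\le C\gamma V^2/\tau$, while $\|W\|^2\ge(\Tr W)^2/V^2=V^2$. By the variational principle, \emph{the gap of the compensated Liouvillian is then of order $\gamma/\tau$, with no logarithmic loss.}

\head{Example}
For any band structure, choose $l_{\mathsf u\beta}=(P\psi)_\beta$ and $l_{\mathsf d\beta}=[(1-P)\psi]_\beta$ with equal rates. Then (B) holds, $\nu=0$ and $m_Q=\varpi_Q$. Equation \eqref{eq:D} becomes
\begin{equation}
D_{jl}=\int_k\Bigl[\gamma\tr(\partial_jP\,\partial_lP)+\frac{\partial_j\xi\,\partial_l\xi}{2\gamma}\Bigr].
\end{equation}
Take the Chern insulator \cite{QWZ} with $P=(1+\bm n\cdot\bm\sigma/|\bm n|)/2$ and
\begin{equation}
\bm n=(\sin k_x,\;\sin k_y,\;M-\cos k_x-\cos k_y),
\end{equation}
where $0<|M|<2$. Condition (C) holds because $\int_k\sin^2k_j/|\bm n|>0$. The compensated protocol prepares this state in a time between $cL^2\ln L/\gamma$ and $CL^2\ln^3\!L/\gamma$. For flat $\xi_k$ its Liouvillian gap is of order $\gamma/(L^2\ln L)$. The bare protocol obeys the same upper bound on the time once $\Delta\ge\max(12w,C\gamma L\ln L)$.

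The dimerized chain of Ref.~\cite{Pokart} has a single form factor and satisfies (B) and (C). Its particles and holes drift at the same velocity, since both occupy the same bonds. With $H_c$, which has finite range here, we get $cL^2\le\gamma t_*\le CL^2\ln^2\!L$. Without $H_c$, the upper bound holds if the parent Hamiltonian is included with $\Delta\ge C\gamma L\sqrt{\ln L}$.

\head{Discussion}
The instability of Refs.~\cite{Nosov,LNB1,LNB2} is not forced by particle-number conservation. It comes from the interference term $T^\dag$, and $H_c$ removes that term at every system size. The gap bound and Eq.~\eqref{eq:upper} for the compensated protocol use only that $H_0$ commutes with $N_a$ and $N_b$. They remain valid under arbitrary band-preserving interactions or disorder in the Hamiltonian.

For the bare protocol, the bound $C\gamma^3/\Delta^2$ has the scaling of the off-shell tail of the perturbative ionization rate in Ref.~\cite{LNB1}. That work also estimated the system size needed to see the instability. Up to a logarithm, Eq.~\eqref{eq:cond} says that a pair recombines before it ionizes. It rigorously excludes a long-lived active state in this range of sizes, whatever the initial density of excitations.

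The three laws for $\tau$ also govern the feedback preparation of Dicke states \cite{Dorstel}. There the equations for pair observables close exactly, whereas the present proof uses no such closure.

Several questions remain open. We do not decide the fate of the bare protocol as $L\to\infty$ at fixed $\Delta/\gamma$. In particular, the case $H=0$ simulated in Ref.~\cite{Pokart} and the continuum model of Ref.~\cite{Tonielli} are not covered. Equations \eqref{eq:Lyap} and \eqref{eq:D}--\eqref{eq:err} hold for arbitrary form factors, but the many-body bounds need (B), which enters through Eq.~\eqref{eq:unital}. Finally, the two sides of Eq.~\eqref{eq:main} differ by $\ln^2\!V$.

\head{Summary}
One quasi-local Hamiltonian term makes the diffuson ladder of the number-conserving two-band model exact and removes its instability. For balanced jumps and a connected band, the dark state then attracts every half-filled state, also when it is a Chern insulator. Without relative drift, the preparation time equals the diffusive meeting time of a particle and a hole, up to logarithms. The same upper bound holds for the original dynamics under the explicit condition \eqref{eq:cond}.

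\begin{thebibliography}{99}
\bibitem{Tonielli} F. Tonielli, J. C. Budich, A. Altland, and S. Diehl, Phys. Rev. Lett. \textbf{124}, 240404 (2020).
\bibitem{Nosov} P. A. Nosov, D. S. Shapiro, M. Goldstein, and I. S. Burmistrov, Phys. Rev. B \textbf{107}, 174312 (2023).
\bibitem{LB} A. A. Lyublinskaya and I. S. Burmistrov, \emph{Diffusive modes of two-band fermions under number-conserving dissipative dynamics}, arXiv:2308.06553.
\bibitem{LNB1} A. A. Lyublinskaya, P. A. Nosov, and I. S. Burmistrov, \emph{Instability of the engineered dark state in two-band fermions under number-conserving dissipative dynamics}, arXiv:2408.04987.
\bibitem{LNB2} A. A. Lyublinskaya, P. A. Nosov, and I. S. Burmistrov, \emph{Fluctuating hydrodynamics of two-band fermions under number-conserving dissipation}, arXiv:2612.10389.
\bibitem{Pokart} T. Pokart, L. K\"onig, S. Diehl, and J. C. Budich, \emph{Diffusion in quantum state preparation: From passive cooling to system-bath engineering}, arXiv:2601.18894.
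\bibitem{Jian} A. Bhuiyan, H. Pan, and C.-M. Jian, arXiv:2507.13437.
\bibitem{Cascade} C. W. Gardiner, Phys. Rev. Lett. \textbf{70}, 2269 (1993); H. J. Carmichael, Phys. Rev. Lett. \textbf{70}, 2273 (1993); A. Metelmann and A. A. Clerk, Phys. Rev. X \textbf{5}, 021025 (2015).
\bibitem{Torres} J. M. Torres, Phys. Rev. A \textbf{89}, 052133 (2014).
\bibitem{MW} E. W. Montroll and G. H. Weiss, J. Math. Phys. \textbf{6}, 167 (1965); E. W. Montroll, J. Math. Phys. \textbf{10}, 753 (1969).
\bibitem{Roy} R. Roy, Phys. Rev. B \textbf{90}, 165139 (2014); T. Ozawa and B. Mera, Phys. Rev. B \textbf{104}, 045103 (2021).
\bibitem{Flat} \emph{Bound on resistivity in flat-band materials due to the quantum metric}, arXiv:2110.14658; \emph{Disorder-induced diffusion transport in flat-band systems with quantum metric}, arXiv:2412.19056.
\bibitem{GPV} M. Z. Guo, G. C. Papanicolaou, and S. R. S. Varadhan, Commun. Math. Phys. \textbf{118}, 31 (1988); C. Kipnis and C. Landim, \emph{Scaling Limits of Interacting Particle Systems} (Springer, 1999).
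\bibitem{KT} M. J. Kastoryano and K. Temme, J. Math. Phys. \textbf{54}, 052202 (2013).
\bibitem{QWZ} X.-L. Qi, Y.-S. Wu, and S.-C. Zhang, Phys. Rev. B \textbf{74}, 085308 (2006).
\bibitem{Dorstel} T. D\"orstel, T. C. Lang, T. Iadecola, J. H. Wilson, and M. Buchhold, arXiv:2611.13094.
\end{thebibliography}

\end{document}
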